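\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Asm}{\mathbf{Asm}}
\newcommand{\Cov}{\mathbf{Cov}}
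\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\AFSet}{\mathbf{AFSet}}
\newcommand{\initial}{\varnothing}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\bs}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Strictly commutative models for the $K$-theory of assemblers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Zakharevich's theorem that the $K$-theory of
  assemblers is monoidal and turns symmetric monoidal assemblers into
  $E_\infty$-ring spectra.  The ring spectra are given by a formula, are
  strictly commutative and functorial, and require no multiplicative infinite
  loop space machine.  As applications, we show that the derived local zeta
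  function is a map of commutative ring spectra, and we detect non-permutative
  elements in $K_1(\Var_k)$, for every finite field $k$, by the sign of one
  permutation.
\end{abstract}

\maketitle

\section*{Introduction}

Many invariants of varieties over a field $k$ add when a variety is cut into a
closed subvariety and its complement, and multiply when two varieties are
multiplied.  The number of rational points, for $k$ finite, is the basic
example.  The Grothendieck ring $K_0(\Var_k)$ is the universal target for such
invariants.  Zakharevich \cite{Zak17} realized its additive group as $\pi_0$ of
a spectrum $K(\Var_k)$.  The higher homotopy groups of this spectrum record the
ways in which varieties can be identified; for instance, an automorphism
$\varphi$ of $X$ has a class $[X,\varphi]\in K_1(\Var_k)$.

Such classes can be studied by lifting invariants to maps of spectra.  Campbell,
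Wolfson and Zakharevich \cite{CWZ19} did this for the zeta function over a
finite field, using $\ell$-adic cohomology, but they did not show that their map
respects the $E_\infty$-structure found by Campbell \cite{Cam19}.  Zakharevich
\cite{Zak22} then obtained a lift which is multiplicative on $K$-groups, by
sending $X$ to the almost-finite $\hat\ZZ$-set $X(\bar k)$.  In this paper we
give simpler proofs of the three main theorems of \cite{Zak22}, each in a
somewhat stronger form.  The first concerns this lift.

\begin{maintheorem}[Corollary~\ref{cor:zeta}] \label{main:zeta}
  The spectra $K(\Var_k)$ and $K(\AFSet_{\hat\ZZ})$ are equivalent to
  commutative symmetric ring spectra.  For $k$ finite, the local zeta function
  lifts to a map between these commutative ring spectra.
\end{maintheorem}

Let $\eta$ be the generator of $\pi_1\Sph\cong\ZZ/2$.  An element of
$K_1(\Var_k)$ is \emph{permutative} if it has the form $x\eta$ with
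$x\in K_0(\Var_k)$.  In odd characteristic, \cite{Zak22} exhibits elements which
are not of this form by counting Frobenius orbits in a tower of fields.  A
parity argument in the quadratic extension suffices, and it also applies in
characteristic $2$.

\begin{maintheorem}[Corollary~\ref{cor:nonperm}] \label{main:nonperm}
  For every finite field $k$ the group $K_1(\Var_k)$ has non-permutative
  elements.  If $|k|$ is odd, then $[\PP^1,x\mapsto\alpha x]$ is one for every
  non-square $\alpha\in k^\times$, and in particular for every primitive
  $2^b$-th root of unity, where $b=\ord_2(|k|-1)$.
\end{maintheorem}

Varieties and almost-finite sets are examples of \emph{assemblers}, which are
sites whose finite disjoint covering families specify how objects may be cut up.
The main theorem, from which Theorem~\ref{main:zeta} follows, is about
assemblers in general.

\begin{maintheorem}[Theorem~\ref{thm:main}] \label{main:monoidal}
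  Up to natural equivalence, $K$-theory is a lax symmetric monoidal functor from
  closed assemblers to symmetric spectra.  It takes symmetric monoidal
  assemblers to commutative ring spectra, hence to $E_\infty$-ring spectra, and
  symmetric monoidal morphisms to maps of commutative ring spectra, hence to
  ring homomorphisms on $K$-groups.
\end{maintheorem}

The difficulty in this theorem comes from indexing.  The $K$-theory spectrum is
built from finite families of objects, and the product of families indexed by
$I$ and $J$ is indexed by $I\times J$.  If index sets must have the form
$\{1,\dots,r\}$, then $I\times J$ has to be renumbered, and this cannot be done
symmetrically.  In \cite{Zak22} the resulting coherence data are organized into
a bipermutative category and passed to the machine of Elmendorf and Mandell
\cite{EM06}, which produces an algebra over an $E_\infty$-operad and then
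rectifies it.  (See \cite{JY} for a full account of that machine, and
\cite{GGN15} for an $\infty$-categorical alternative.)

We avoid renumbering altogether.  In level $n$ of the spectrum we take the index
sets to be finite subsets of $\NN^n$.  Then $I\times J\subseteq\NN^{m+n}$ is
already an index set, and it differs from $J\times I$ by exactly the permutation
of coordinates that occurs in the definition of a commutative symmetric ring
spectrum.  Tensor products are handled in the same way: in level $n$ we list up
to $n$ factors without multiplying them out.  The ring axioms then hold on the
nose.  The only outside inputs are Mac Lane's coherence theorem and basic facts
about simplicial sets and symmetric spectra; no result of \cite{Zak22} is used.

Both devices have precedents.  The use of $\NN^n$ in level $n$, with a zigzag
comparing the result to the usual spectrum, is taken from Schwede's global
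algebraic $K$-theory \cite{Sch22}, where it serves an equivariant purpose.  The
lists of factors are a variant of the rectification functor of Schlichtkrull and
Solberg \cite[Section 7]{SS16}, who also apply it to symmetric ring spectra.  The
smash product of assemblers and the product of families are from \cite{Zak22}.
Our contribution is to combine these into a direct proof.

\subsection*{Organization}
The applications come first.  Section~\ref{sec:review} reviews assemblers and
states the main theorem precisely.  Section~\ref{sec:ex} treats the examples and
deduces Theorem~\ref{main:zeta}, and Section~\ref{sec:nonperm} proves
Theorem~\ref{main:nonperm}.  The proof of Theorem~\ref{main:monoidal} occupies
Sections~\ref{sec:technical}--\ref{sec:products}, which construct in turn the
model of $K$-theory, the smash product of assemblers, and the multiplication.
Section~\ref{sec:K1} computes the multiplication in low degrees.

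\section{A brief review of assemblers} \label{sec:review}

Categories are replaced by equivalent small ones when necessary.  We write $\Sp$
for the category of symmetric spectra of simplicial sets, $\Sph$ for the sphere
spectrum, and $\NN=\{0,1,2,\dots\}$.

\begin{definition}[{\cite[Definition 2.4]{Zak17}}]
  In a site with an initial object $\initial$, two morphisms with the same
  target are \emph{disjoint} if their pullback is $\initial$.  A \emph{cover} is
  a finite covering family whose members are pairwise disjoint.  The site is an
  \emph{assembler} if the empty family covers $\initial$, every morphism is
  monic, and any two covers of an object are refined by a common cover.  It is
  \emph{closed} if it has pullbacks, which makes the last axiom automatic.

  A morphism of assemblers is a functor that preserves $\initial$, disjointness
  and covering families.  Assemblers form a category $\Asm$, and closed
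  assemblers with pullback-preserving morphisms form a subcategory $c\Asm$.
\end{definition}

As in \cite{Zak22}, we take the initial object to be unique.  A morphism
$A\to\initial$ is monic and has a section, so \emph{only $\initial$ maps to
$\initial$}.  Let $\Sph^{\Asm}$ be the assembler $\{\initial\to *\}$, in which a
family covers $*$ exactly when it contains the identity.

\begin{lemma} \label{lem:gen}
  Let $F:\C\to\D$ be a functor between closed assemblers that preserves
  pullbacks and $\initial$.  If $F$ takes some class of families generating the
  topology of $\C$ to covering families, then $F$ is a morphism in $c\Asm$.
\end{lemma}

\begin{proof}
  Clearly $F$ preserves disjointness.  The class of families that $F$ takes to
  covering families contains the identities, is closed under pullback and
  composition, and contains every family refined by one of its members.  It is
  therefore the class of covering families of a topology, which contains the
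  generators.
\end{proof}

The functor $K:\Asm\to\Sp$ of \cite{Zak17} is recalled in
Definition~\ref{def:K}.  An object $A$ of $\C$ determines a map
$\Sigma^\infty_+B\Aut(A)\to K(\C)$.  The base vertex gives a class
$[A]\in K_0(\C)$, and the loop $\sigma\in\Aut(A)$ gives a class
$[A,\sigma]\in K_1(\C)$.  These symbols are natural in $\C$, and the classes
$[A]$ generate $K_0(\C)$ \cite[Theorem A]{Zak17}.

\begin{definition} \label{def:symmon}
  A \emph{symmetric monoidal assembler} is an assembler with a symmetric
  monoidal structure on its underlying category, such that $\otimes$ preserves
  covers in each variable.  A \emph{symmetric monoidal morphism} is a morphism
  of assemblers with the structure of a strong symmetric monoidal functor.
\end{definition}

This includes the symmetric monoidal assemblers of \cite{Zak22}
(Remark~\ref{rem:compare}), and does not require closedness.  We can now state
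the main theorem.

\begin{theorem} \label{thm:main}
  \leavevmode
  \begin{enumerate}
  \item The smash product of closed assemblers is a symmetric monoidal structure
    on $c\Asm$ with unit $\Sph^{\Asm}$.
  \item There is a functor $\KK:\Asm\to\Sp$, joined to $K$ by a zigzag of
    natural stable equivalences, whose restriction to $c\Asm$ is lax symmetric
    monoidal.  In particular it takes monoid objects to ring spectra.
  \item There is a functor $R$ from symmetric monoidal assemblers and symmetric
    monoidal morphisms to commutative symmetric ring spectra, and a zigzag of
    natural stable equivalences between $R(\C)$ and $K(\C)$.
  \end{enumerate}
\end{theorem}

The multiplication is the expected one; this is checked in Section~\ref{sec:K1}.

\begin{proposition} \label{prop:formulas}
  In the graded ring $K_*(\C)\cong\pi_*R(\C)$,
  \[[A][B]=[A\otimes B] \qquad\text{and}\qquad
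    [A][B,\sigma]=[A\otimes B,1_A\otimes\sigma].\]
\end{proposition}

\begin{remark}
  We have made two conventions of \cite{Zak22} explicit.  The monoidality of $K$
  used there is lax: there are coherent maps $K(\C)\wedge K(\D)\to K(\C\wedge\D)$,
  which are not asserted to be equivalences.  Morphisms, on the other hand, must
  be strong.  To see why, let $\C$ have objects $\initial,t^0,t^1,\dots$, no
  morphisms except identities and maps out of $\initial$, the smallest allowed
  topology, and $t^m\otimes t^n=t^{m+n}$.  Sending $t^1$ to the empty set and
  every other $t^n$ to a point gives a lax symmetric monoidal morphism to finite
  sets.  On $K_0$ it sends $t$ to $0$ and $t^2$ to $1$.
\end{remark}

\section{Examples} \label{sec:ex}

\subsection{Finite and almost-finite sets}
Let $G$ be a profinite group.  A discrete $G$-set is \emph{almost-finite} if its
orbits are finite and each open subgroup fixes only finitely many points
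\cite{DS88}.  These sets, with equivariant injections and jointly surjective
covering families, form a closed assembler $\AFSet_G$.  For trivial $G$ this is
the assembler $\Fin$ of finite sets.  A cover is a finite partition, and the
cartesian product preserves almost-finiteness and, in each variable, partitions.
Thus $\AFSet_G$ is a symmetric monoidal assembler.

\subsection{Varieties}
For a Noetherian scheme $S$, the closed assembler $\Var_S$ consists of the
reduced separated $S$-schemes of finite type and the locally closed immersions.
Its topology is generated by the empty family on $\initial$ and the families
$\{Y\to X,\ X\bs Y\to X\}$ with $Y$ closed in $X$.  Put
$X\otimes X'=(X\times_SX')_{\mathrm{red}}$.  This is the product in the category
of reduced $S$-schemes, so it is symmetric monoidal.  In each variable it
preserves $\initial$, pullbacks and the generating families.  By
Lemma~\ref{lem:gen}, $\Var_S$ is a symmetric monoidal assembler.

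Now let $k=\FF_q$.  The functor
\[\zeta:\Var_k\longrightarrow\AFSet_{\hat\ZZ},\qquad X\longmapsto X(\bar k),\]
preserves $\initial$, pullbacks and finite products, and it takes the generating
families to partitions.  Hence it is a symmetric monoidal morphism.  The set
$X(\FF_{q^n})$ is the fixed set of $n\hat\ZZ$ in $\zeta(X)$, so $K_0(\zeta)$
encodes the local zeta function $\exp\sum_{n\geq1}|X(\FF_{q^n})|t^n/n$.
Theorem~\ref{thm:main}(3) now gives the following.

\begin{corollary} \label{cor:zeta}
  The spectra $K(\Var_S)$ and $K(\AFSet_G)$ are equivalent to commutative
  symmetric ring spectra.  For $k$ finite, $K(\zeta)$ is equivalent to the map
  of commutative ring spectra $R(\zeta):R(\Var_k)\to R(\AFSet_{\hat\ZZ})$.
\end{corollary}

In the same way, reduced base change along a morphism $T\to S$ of Noetherian
schemes gives a map of commutative ring spectra $R(\Var_S)\to R(\Var_T)$, as
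anticipated in \cite[Section 2.3]{Zak22}.

\section{Non-permutative elements and point counting} \label{sec:nonperm}

We use the Barratt--Priddy--Quillen theorem in the following form (see
\cite[Section 3]{Seg74} and \cite[Section 3]{Zak17}): $K(\Fin)\simeq\Sph$,
cardinality identifies $K_0(\Fin)$ with $\ZZ$, and the class of a permutation in
$K_1(\Fin)\cong\ZZ/2$ is nonzero exactly when the permutation is odd.

For a variety $X$ over $k=\FF_q$, let $D(X)=X(\FF_{q^2})\bs X(\FF_q)$.

\begin{proposition} \label{prop:sign}
  If $\varphi\in\Aut(X)$ induces an odd permutation of $D(X)$, then
  $[X,\varphi]$ is non-permutative.
\end{proposition}

\begin{proof}
  The set $D(X)$ consists of the points of $\zeta(X)$ whose orbit has two
  elements.  Hence $D:\Var_k\to\Fin$ is a morphism of assemblers and $|D(X)|$ is
  always even.  Multiplication by $\eta$ in a ring spectrum is the natural
  action of $\pi_1\Sph$ on homotopy groups, so it commutes with every map of
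  spectra.  For $x\in K_0(\Var_k)$ we get $D_*(x\eta)=D_*(x)\eta=0$, because
  $D_*(x)$ is even and $2\eta=0$.  But $D_*[X,\varphi]=[D(X),D(\varphi)]\neq0$.
\end{proof}

\begin{corollary} \label{cor:nonperm}
  The class $[\Spec\FF_{q^2},\Frob]$ is non-permutative for every $q$.  If $q$
  is odd and $\alpha\in\FF_q^\times$ is not a square, then so is
  $[\PP^1,x\mapsto\alpha x]$.
\end{corollary}

\begin{proof}
  The set $D(\Spec\FF_{q^2})$ has two elements, and Frobenius exchanges them.
  For the second class we count cycles, as in Zolotarev's lemma.  Let $m$ be the
  order of $\alpha$.  Since $\alpha$ is not a square, $(q-1)/m$ is odd and $m$
  is even.  Multiplication by $\alpha$ on $D(\PP^1)=\FF_{q^2}\bs\FF_q$ consists
  of $q(q-1)/m$ cycles of length $m$.  This is an odd number of cycles of even
  length, so the permutation is odd.
\end{proof}

A primitive $2^b$-th root of unity with $b=\ord_2(q-1)$ is not a square, so this
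proves Theorem~\ref{main:nonperm}.

\section{Technical preliminaries} \label{sec:technical}

\subsection{Categories with covers}
The $K$-theory of an assembler uses only its covers.  The following is a variant,
without basepoint, of \cite[Definition 2.1]{BGM24}.

\begin{definition}
  A \emph{category with covers} is a category with a class of finite families
  $\{A_i\to B\}_{i\in I}$, called covers, which contains every isomorphism as a
  one-term family and is closed under renaming indices and under composition.
  (The composite of a cover $\{B_j\to C\}_j$ with covers $\{A_{ij}\to B_j\}_i$ is
  $\{A_{ij}\to C\}_{i,j}$.)  With cover-preserving functors these form a category
  $\Cov$.  An \emph{equivalence} in $\Cov$ is an equivalence of categories that
  preserves and reflects covers.
\end{definition}

Every assembler is a category with covers: disjointness passes to composites
because all morphisms are monic and only $\initial$ maps to $\initial$.

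Let $\C\bx\D$ be the product category, with the covers generated by the families
that are a cover in one coordinate and the identity in the other.  A functor out
of $\C\bx\D$ thus preserves covers exactly when it does so in each variable.
With either bracketing, the covers of a triple product are generated by the
covers in one of the three coordinates.  So $\bx$ is a symmetric monoidal
structure on $\Cov$.  Its unit $\mathbf1$ is the terminal category with only
one-term covers.

\begin{definition}
  Let $U$ be a set, $X$ a pointed set and $\C$ a category with covers.  The
  category $\W(U,X,\C)$ has
  \begin{description}
  \item[objects] families $\{x_i,A_i\}_{i\in I}$, where $I$ is a finite subset
    of $U$, each \emph{label} $x_i$ lies in $X\bs\{*\}$, and each $A_i$ is an
    object of $\C$;
  \item[morphisms] $\{x_i,A_i\}_{i\in I}\to\{y_j,B_j\}_{j\in J}$ given by a
    function $f:I\to J$ with $y_{f(i)}=x_i$ and morphisms $f_i:A_i\to B_{f(i)}$,
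    such that $\{f_i\}_{i\in f^{-1}(j)}$ is a cover of $B_j$ for every $j\in J$.
  \end{description}
  Its basepoint is the empty family.
\end{definition}

This is a functor of all three variables.  An injection of $U$ renames the
indices, and a morphism in $\Cov$ is applied termwise.  A pointed map of $X$ is
applied to the labels, and the terms whose label becomes $*$ are discarded; in a
morphism, an index $j$ is discarded together with its whole fiber $f^{-1}(j)$.
For a pointed simplicial set $X$, let $W(U,X,\C)$ be the pointed simplicial set
whose $p$-simplices are the $p$-simplices of the nerve of $\W(U,X_p,\C)$.

\subsection{The spectra}
We index symmetric spectra by finite sets $P$, and write $S^P$ for the smash
product of $P$ copies of $\Delta^1/\partial\Delta^1$.  A symmetric spectrum
consists of pointed simplicial sets $E_P$, functorial in bijections, with
natural, associative and unital structure maps
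$E_P\wedge S^Q\to E_{P\sqcup Q}$.  We need two standard facts.
\begin{itemize}
\item[(S1)] A map that is a weak equivalence at every nonempty $P$ is a
  $\pi_*$-isomorphism, and so a stable equivalence \cite[Theorem 3.1.11]{HSS00}.
\item[(S2)] A map $E\wedge E'\to E''$ is the same as a collection of maps
  $E_P\wedge E'_Q\to E''_{P\sqcup Q}$, natural in bijections, that commute with
  the structure maps in each variable.  Maps out of iterated smash products are
  determined by such components, and the symmetry of $\wedge$ exchanges the
  factors and applies $P\sqcup Q\cong Q\sqcup P$.  A map $\Sph\to E$ is a vertex
  of $E_\emptyset$.  This is the definition of the smash product
  \cite[Section 2.2]{HSS00}.
\end{itemize}

Let $\I$ be the category of finite sets and injections.  A \emph{diagram} is a
functor on $\I$, and an object is regarded as a constant diagram.

\begin{definition} \label{def:KK}
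  For a diagram $U_\bullet$ of sets and injections and a diagram $\C_\bullet$ in
  $\Cov$, define a symmetric spectrum by
  \[\KK(U_\bullet,\C_\bullet)_P=W(U_P,S^P,\C_P).\]
  Bijections act on all three variables.  The structure map at a simplex $s$ of
  $S^Q$ is induced by $-\wedge s$ on labels and by the inclusion
  $P\to P\sqcup Q$ in the other two variables.

  The sets $\NN^P$ form a diagram under extension by zero, and we put
  $\KK(\C_\bullet)=\KK(\NN^\bullet,\C_\bullet)$.  In particular
  $\KK(\C)_P=W(\NN^P,S^P,\C)$.
\end{definition}

\begin{lemma} \label{lem:inv}
  Let $U_\bullet\to V_\bullet$ and $\C_\bullet\to\D_\bullet$ be maps of
  diagrams.  Suppose that, for every nonempty $P$, the set $U_P$ is infinite and
  $\C_P\to\D_P$ is an equivalence.  Then
  $\KK(U_\bullet,\C_\bullet)\to\KK(V_\bullet,\D_\bullet)$ is a stable
  equivalence.
\end{lemma}

\begin{proof}
  Let $P$ be nonempty and $X$ a pointed set.  The functor
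  $\W(U_P,X,\C_P)\to\W(V_P,X,\D_P)$ is fully faithful.  It is essentially
  surjective because $U_P$ has finite subsets of every size and isomorphisms are
  covers.  So it is a weak equivalence on nerves.  The diagonal of a degreewise
  weak equivalence of bisimplicial sets is a weak equivalence
  \cite[Section IV.1]{GJ99}, and (S1) applies.
\end{proof}

\begin{definition} \label{def:K}
  For an assembler $\C$, the spectrum $K(\C)$ is the subspectrum of
  $\KK(\NN,\C)$ given by the full subcategories of families with no initial
  term.  A morphism of assemblers is applied termwise, and any initial terms
  that result are discarded.
\end{definition}

This is the spectrum of the $\Gamma$-space of \cite[Definition 2.12]{Zak17} (see
also \cite[Definition 2.17]{BGM24}), with index sets drawn from $\NN$.
Renumbering in increasing order is a natural level equivalence to the version
with index sets $\{1,\dots,r\}$.

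\begin{proposition} \label{prop:model}
  There are stable equivalences, natural in the assembler $\C$,
  \[K(\C)\xleftarrow{\ d\ }\KK(\NN,\C)\longrightarrow
    \KK(\NN\times\NN^\bullet,\C)\longleftarrow\KK(\C).\]
\end{proposition}

\begin{proof}
  The unnamed maps come from $i\mapsto(i,0)$ and $j\mapsto(0,j)$, and are stable
  equivalences by Lemma~\ref{lem:inv}.  The map $d$ discards initial terms.  On
  $\W(\NN,X,\C)$ this is a functor, because only $\initial$ maps to $\initial$
  and a cover remains a cover when its initial members are removed.  It is
  natural in $X$ and $\C$, and it is a retraction onto the families with no
  initial term.  Since the empty family covers $\initial$, the inclusions of
  index sets form a natural transformation from $d$ to the identity.  Thus $d$
  is a homotopy equivalence on nerves, and we conclude as in
  Lemma~\ref{lem:inv}.
\end{proof}

\section{The smash product of closed assemblers} \label{sec:smash}

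\begin{definition}
  For closed assemblers $\C_1,\dots,\C_n$, let $\C_1\wedge\dots\wedge\C_n$ be
  the full subcategory of $\C_1\times\dots\times\C_n$ on the tuples whose
  entries are all initial or all noninitial.  Let $\pi$ be the retraction onto
  it that sends every other tuple to $(\initial,\dots,\initial)$.  The topology
  is generated by the \emph{basic families}: the images under $\pi$ of the
  families that are a covering family in one coordinate and the identity in the
  others.
\end{definition}

For $n=2$ this is the smash product of \cite[Section 1]{Zak22}.  The generators
used there are the grids $\{(A_i,B_j)\to(A,B)\}_{i,j}$ formed from two covering
families.  A basic family is a grid, and a grid is a composite of basic families.

\begin{proposition} \label{prop:smash}
  $(c\Asm,\wedge,\Sph^{\Asm})$ is a symmetric monoidal category.  The functors
  $\pi:\C\bx\D\to\C\wedge\D$ and $*:\mathbf1\to\Sph^{\Asm}$ make the forgetful
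  functor $c\Asm\to\Cov$ lax symmetric monoidal.
\end{proposition}

\begin{proof}
  Because only $\initial$ maps to $\initial$, the functor $\pi$ is right adjoint
  to the inclusion.  So $\pi$ preserves pullbacks, and the smash product has
  pullbacks, found by applying $\pi$ to the coordinatewise ones.  Its morphisms
  are monic and its initial object has an empty basic family, so it is a closed
  assembler.  A basic family coming from a cover is disjoint, since each
  pairwise pullback has an initial coordinate.  Hence $\pi$ is a morphism in
  $\Cov$.

  For morphisms $F,G$ in $c\Asm$ we have $\pi(F\times G)\pi=\pi(F\times G)$.
  Therefore $F\wedge G=\pi(F\times G)$ is functorial and preserves pullbacks.
  It preserves $\initial$ and basic families, so it lies in $c\Asm$ by
  Lemma~\ref{lem:gen}.

  Dropping brackets identifies the categories $(\C\wedge\D)\wedge\E$ and
  $\C\wedge\D\wedge\E$.  Every basic family of the second is basic in the first.
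  Conversely, a basic family of the first either comes from $\E$, or is the
  image of a covering family under a functor
  $\pi(-,E):\C\wedge\D\to\C\wedge\D\wedge\E$; it is then a covering family by
  Lemma~\ref{lem:gen}.  So the topologies agree, and likewise for the other
  bracketing.  The swap $\C\wedge\D\to\D\wedge\C$ and the projection
  $\Sph^{\Asm}\wedge\C\to\C$ are isomorphisms of sites, the latter because a
  covering family of $*$ contains the identity.

  Finally, $\pi$ is surjective on objects and morphisms, and it intertwines
  these isomorphisms with those for the cartesian product of categories.
  Naturality, the coherence axioms and the last assertion follow.
\end{proof}

This proves Theorem~\ref{thm:main}(1).

\begin{remark} \label{rem:compare}
  In \cite{Zak22}, a symmetric monoidal assembler is given by morphisms
  $\mu:\C\wedge\C\to\C$ and $\Sph^{\Asm}\to\C$ together with coherent
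  associativity, unit and symmetry isomorphisms.  By
  Proposition~\ref{prop:smash}, $\otimes=\mu\pi$ then satisfies
  Definition~\ref{def:symmon}.
\end{remark}

\section{Products on $K$-theory} \label{sec:products}

\subsection{Multiplying families}
A \emph{pairing} of diagrams in $\Cov$ is a collection of morphisms
$m:\C_P\bx\D_Q\to\E_{P\sqcup Q}$ which is natural in $P,Q\in\I$.  A
\emph{commutative monoid diagram} is a lax symmetric monoidal functor
$(\I,\sqcup)\to(\Cov,\bx)$.  Concretely, it is a diagram $\C_\bullet$ with an
associative pairing $m$ and a unit $e\in\C_\emptyset$, such that
$P\sqcup Q\cong Q\sqcup P$ carries $m(a,b)$ to $m(b,a)$, for objects and for
morphisms.

\begin{proposition} \label{prop:pairing}
  A pairing $m$ naturally induces a map
  $\KK(\C_\bullet)\wedge\KK(\D_\bullet)\to\KK(\E_\bullet)$ by the formula
  \begin{equation} \label{eq:product}
    \{x_i,A_i\}_{i\in I}\cdot\{y_j,B_j\}_{j\in J}
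    =\{x_i\wedge y_j,\ m(A_i,B_j)\}_{(i,j)\in I\times J},
  \end{equation}
  where $I\times J\subseteq\NN^P\times\NN^Q=\NN^{P\sqcup Q}$.  With these
  products,
  \begin{enumerate}
  \item[(a)] $\KK$ is a lax symmetric monoidal functor $(\Cov,\bx)\to(\Sp,\wedge)$;
  \item[(b)] $\KK$ is a functor from commutative monoid diagrams to commutative
    symmetric ring spectra.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Define the product of morphisms $f$ and $g$ to have function $f\times g$ and
  components $m(f_i,g_j)$.  Over one index of the target, the pairs $(f_i,g_j)$
  are the composite of the cover $\{(f_i,1)\}_i$ with the covers
  $\{(1,g_j)\}_j$.  They therefore form a cover, which $m$ preserves.  Thus for
  pointed sets $X$ and $Y$ we have a functor
  \[\W(\NN^P,X,\C_P)\times\W(\NN^Q,Y,\D_Q)\longrightarrow
    \W(\NN^{P\sqcup Q},X\wedge Y,\E_{P\sqcup Q}).\]
  It is natural in injections of $P$ and $Q$.  It is natural in $X$ and $Y$,
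  since a pointed map discards the term $(i,j)$ exactly when it discards $i$ or
  $j$.  If one factor is the empty family then so is the product.  Passing to
  nerves and diagonals gives maps
  \[\KK(\C_\bullet)_P\wedge\KK(\D_\bullet)_Q\longrightarrow
    \KK(\E_\bullet)_{P\sqcup Q}.\]
  The structure maps are induced by injections and by pointed maps of labels, so
  the two naturalities show that these maps commute with them in each variable.
  By (S2) we obtain a map of spectra.

  For (b), we check the axioms on components, using (S2).  Both ways of
  multiplying three families give the family indexed by $I\times J\times L$ with
  labels $x_i\wedge y_j\wedge z_l$, and the objects agree because $m$ is
  associative.  The bijection $P\sqcup Q\cong Q\sqcup P$ acts on
  \eqref{eq:product} by
  \[(i,j)\mapsto(j,i),\qquad x_i\wedge y_j\mapsto y_j\wedge x_i,\qquad
    m(A_i,B_j)\mapsto m(B_j,A_i),\]
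  and so turns it into the product taken in the other order.  Since
  $\NN^\emptyset$ is a point and $S^\emptyset=S^0$, the object $e$ gives a
  one-term family in $\KK(\C_\bullet)_\emptyset$, and multiplication by this
  family is the identity.  The same three computations apply to morphisms of
  families, and hence to all simplices.  A map of commutative monoid diagrams
  preserves \eqref{eq:product} and the unit.

  For (a), use constant diagrams, the identity pairings $\C\bx\D\to\C\bx\D$, and
  the object of $\mathbf1$.  The same computations now give the associativity,
  symmetry and unit axioms for a lax symmetric monoidal functor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
  The composite $c\Asm\to\Cov\to\Sp$ is lax symmetric monoidal by
  Propositions~\ref{prop:smash} and~\ref{prop:pairing}(a).  The comparison with
  $K$ is Proposition~\ref{prop:model}.
\end{proof}

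\subsection{Symmetric monoidal assemblers}
Let $\C$ be a symmetric monoidal assembler.  Fix an ordering and a bracketing of
each finite set, with the usual order on $\{1,2\}$.  For a finite family $A$ of
objects of $\C$, let $\langle A\rangle$ be the resulting tensor product.  It is
the unit object if $A$ is empty, and the sole term if $A$ has one term.

Mac Lane's coherence theorem \cite[Section XI.1]{ML98} says the following.  Take
two tensor products of the same family, formed with any orderings, bracketings
and inserted units.  They are connected by a composite of associators, unitors,
symmetries and their inverses, tensored with identities, which matches each
factor with itself; and all such composites are equal.  We call these
isomorphisms \emph{canonical} and denote every one of them by $c$.

\begin{definition}
  For a finite set $P$, the category with covers $\tC_P$ has
  \begin{description}
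  \item[objects] families $A=\{A_p\}_{p\in P'}$ of objects of $\C$, where $P'$
    is any subset of $P$;
  \item[morphisms] $\Hom(A,B)=\Hom_\C(\langle A\rangle,\langle B\rangle)$;
  \item[covers] the families that are covers in $\C$.
  \end{description}
  An injection $u:P\to Q$ acts on objects by renaming indices, and on morphisms
  by $u_*f=c\circ f\circ c$.  The pairing $m:\tC_P\bx\tC_Q\to\tC_{P\sqcup Q}$ is
  disjoint union of families on objects, and $m(f,g)=c\circ(f\otimes g)\circ c$
  on morphisms.  The unit $e\in\tC_\emptyset$ is the empty family.
\end{definition}

\begin{lemma} \label{lem:rect}
  The assignment $\C\mapsto\tC_\bullet$ is a functor from symmetric monoidal
  assemblers to commutative monoid diagrams.
\end{lemma}

\begin{proof}
  Isomorphisms are covers and $\otimes$ preserves covers in each variable, so
  $u_*$ and $m$ are morphisms in $\Cov$.  We must check that $u_*$ is functorial
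  in $u$, and that $m$ is natural, associative, unital and commutative.  On
  objects these are identities between indexed families.  On morphisms,
  naturality of the associator, unitors and symmetry puts both sides of each
  identity in the form $c\circ w\circ c$ with the same $w$, which is one of $f$,
  $f\otimes g$ and $(f\otimes g)\otimes h$.  The two sides have the same source
  family and the same target family, so they are equal by coherence.  For
  example,
  \[m(g,f)=c\circ(g\otimes f)\circ c=c\circ(f\otimes g)\circ c,\]
  and this is the image of $m(f,g)$ under $P\sqcup Q\cong Q\sqcup P$.

  Let $F:\C\to\D$ be a symmetric monoidal morphism.  Iterating its structure
  isomorphisms gives, for each bracketed product, an isomorphism $\theta_F$ from
  the product of the $FA_p$ to $F$ of the product of the $A_p$.  Set
  \[\widetilde F\{A_p\}=\{FA_p\}\qquad\text{and}\qquad
    \widetilde F(f)=\theta_F^{-1}\circ F(f)\circ\theta_F.\]
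  This functor preserves covers and $e$.  By the axioms for a symmetric monoidal
  functor, $\theta_F\circ c=F(c)\circ\theta_F$ when $c$ is an associator, unitor
  or symmetry, and hence for every canonical $c$.  It follows that
  $\widetilde F$ commutes with $u_*$ and, by naturality of
  $FA\otimes FB\to F(A\otimes B)$, with $m$.  Identities are preserved, and
  $\theta_{GF}=G(\theta_F)\circ\theta_G$ gives
  $\widetilde{GF}=\widetilde G\widetilde F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
  Put $R(\C)=\KK(\tC_\bullet)$, so that
  \[R(\C)_P=W(\NN^P,S^P,\tC_P).\]
  By Lemma~\ref{lem:rect} and Proposition~\ref{prop:pairing}(b), $R$ is a
  functor to commutative symmetric ring spectra.  Consider the maps of diagrams
  \begin{equation} \label{eq:zigzag}
    \tC_\bullet\longrightarrow\tC_{\{1\}\sqcup\bullet}\longleftarrow\C,
  \end{equation}
  where the second sends an object to the one-term family with index $1$.  They
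  are natural in $\C$, because $\theta_F$ is the identity on one-term families.
  For nonempty $P$ the functor $\langle-\rangle:\tC_P\to\C$ is an equivalence,
  and the maps in \eqref{eq:zigzag} commute with these functors up to canonical
  isomorphism.  So both maps are equivalences at nonempty $P$.
  Lemma~\ref{lem:inv} gives $R(\C)\simeq\KK(\C)$, and
  Proposition~\ref{prop:model} gives $\KK(\C)\simeq K(\C)$.
\end{proof}

\section{Products in $K_0$ and $K_1$} \label{sec:K1}

\begin{lemma} \label{lem:agree}
  In the stable homotopy category, \eqref{eq:zigzag} identifies the
  multiplication of $R(\C)$ with the map $\KK(\C)\wedge\KK(\C)\to\KK(\C)$ induced
  by the pairing $\otimes$.
\end{lemma}

\begin{proof}
  For a nonempty finite set $T$, the maps
  $\tC_\bullet\to\tC_{T\sqcup\bullet}\leftarrow\tC_T$ induce stable equivalences
  and are natural in $T$.  The pairing $m$ multiplies the zigzags for $\{1\}$
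  and $\{2\}$ into the zigzag for $\{1,2\}$.  Hence the multiplication of
  $R(\C)$ is the map $\KK(\C)\wedge\KK(\C)\to\KK(\tC_{\{1,2\}})$ induced by
  forming two-term families, followed by the inverse of the equivalence induced
  by $\C\to\tC_{\{1\}}\to\tC_{\{1,2\}}$.  The functor $\langle-\rangle$ is a left
  inverse of this composite, and it takes the two-term family $(A,B)$ to
  $A\otimes B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formulas}]
  The one-term families with object $A$ define a map
  $B\Aut(A)_+\to\KK(\C)_\emptyset$.  The zigzag of Proposition~\ref{prop:model}
  carries it to the map defining $[A]$ and $[A,\sigma]$.  By
  Lemma~\ref{lem:agree} and \eqref{eq:product}, the multiplication restricts on
  such families to
  \[B\Aut(A)\times B\Aut(B)\longrightarrow B\Aut(A\otimes B),\qquad
    (\tau,\sigma)\longmapsto\tau\otimes\sigma.\]
  Restricting to the base vertex in the first factor gives both formulas.
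\end{proof}

\end{document}
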